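\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\NIL}{\mathrm{NIL}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of the nonfiniteness of twisted Nil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafont, Prassidis and Wang proved that the Farrell Nil-groups of a finite order ring automorphism are trivial or infinitely generated, and that their finite subgroups and finite summands recur infinitely often. We give a shorter proof, in all degrees. For each $m$ there is a locally nilpotent Frobenius operator which has a right inverse modulo $m$. It follows at once that a finitely generated Nil-group is divisible, hence trivial. The powers of the same right inverse shift a finite subgroup to infinitely many independent copies of itself.
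\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an automorphism of a unital ring $R$, and let $R_\alpha[t]$ be the twisted polynomial ring, in which $tr=\alpha^{-1}(r)t$. The {\it Farrell Nil-group} $NK_i(R,\alpha)$ is the kernel of the map $K_i(R_\alpha[t])\to K_i(R)$ induced by $t\mapsto 0$. We give a short proof of the following theorem of Lafont, Prassidis and Wang \cite{LPW}.

\begin{thmA}
Suppose that $\alpha$ has finite order, and let $i\in\Z$. If the abelian group $NK_i(R,\alpha)$ is finitely generated, then it is trivial.
\end{thmA}

For $\alpha=\id$ this goes back to Farrell \cite{Fa} when $i\le 1$, and to Prasolov \cite{Pr} and van der Kallen \cite{vdK} in higher degrees. Grunewald \cite{Gru1} and Ramos \cite{Ra} handled automorphisms of finite order when $i\le 1$. Like our predecessors, we follow Farrell in playing a Verschiebung operator $V$ against a Frobenius operator $F$. Our form of his lemma is Lemma \ref{key}. It also yields the refinements of {\bf Theorem A} found in \cite{LPW}, which we now recall. We write $\bigoplus_\infty H$ for a countably infinite direct sum of copies of $H$.

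\begin{thmB}
Suppose that $\alpha$ has finite order, let $i\in\Z$, and let $H$ be a finite subgroup of $NK_i(R,\alpha)$. Then $\bigoplus_\infty H$ embeds in $NK_i(R,\alpha)$. If $H$ is a direct summand, the embedding can be chosen to split.
\end{thmB}

\begin{thmC}
Suppose that $R$ is countable and $\alpha$ has finite order. Each group $NK_i(R,\alpha)$ of finite exponent is isomorphic to $\bigoplus_\infty H$ for some finite abelian group $H$.
\end{thmC}

\begin{thmD}
Let $\Gamma$ be virtually cyclic, and let $Q_i$ be the cokernel of the assembly map $H_i^\Gamma(\underline E\Gamma;\mathbf K_\Z)\to K_i(\Z\Gamma)$. If $i=0$, or if $Q_i$ has finite exponent, then $Q_i\cong\bigoplus_\infty H$ for some finite abelian group $H$.
\end{thmD}

\begin{rem}
Let us say what is borrowed and what is simplified. Our functors are those of \cite{LPW}, written as restriction and extension of scalars. The relation $FV=1+mT$ occurs in the proof of \cite[Lemma 3.1]{LPW}. The eventual vanishing of Frobenius, which is quoted there from Grunewald \cite[Proposition 4.6]{Gru2}, is proved here by the usual filtration by nilpotence degree (compare Stienstra \cite{St}).

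We make two changes. First, \cite{LPW} eliminates the operator $T$ through a quadratic identity, so as to recover multiplication by an integer, and then arranges for that integer to act injectively. We read the relation modulo $m$, where $T$ disappears and nothing need be known about it. Second, \cite{LPW} finds a second copy of $H$ by a pigeonhole argument over infinitely many pairs $(F,V)$, corrects it by a splitting lemma, and repeats the process. We use one pair, and give formulas for all the copies and for the retraction. These formulas are the algebraic form of the Wold decomposition of an isometry; see Jacobson \cite{Ja}.
\end{rem}

The whole proof of {\bf Theorem A} is contained in Sections \ref{functors} and \ref{nonfinite}. {\bf Theorem B} is proved in Section \ref{finite}, and {\bf Theorems C} and {\bf D} in Section \ref{structure}. Section \ref{remarks}, on which nothing else depends, discusses the hypothesis on $\alpha$.

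\section{Three functors on the Nil-category}\label{functors}

Put $A=R_{\alpha^{-1}}[t]$, so that $tr=\alpha(r)t$ in $A$. Let $\NIL$ be the exact category of right $A$-modules that are finitely generated projective over $R$ and are killed by a power of $t$. This is the usual category of nilpotent $\alpha^{-1}$-semilinear endomorphisms. Forgetting $t$ gives an exact functor $U$ to the category $\mathbf P(R)$ of finitely generated projective right $R$-modules. We use three foundational facts.

\begin{enumerate}
\item[(a)] For $i\ge1$, we have $NK_i(R,\alpha)\cong\ker\big(U_*:K_{i-1}(\NIL)\to K_{i-1}(R)\big)$ \cite[Theorem 2.1]{Gra}.
\item[(b)] For $i\le 0$, we have $NK_i(R,\alpha)\cong NK_{i+1}(\Sigma\Z\otimes R,\id\otimes\alpha)$, where $\Sigma\Z$ is the suspension ring of $\Z$ (see \cite{Wa} and \cite[Section 2]{Gru2}).
\item[(c)] The $K$-groups commute with filtered colimits of exact categories, and a direct sum of exact functors induces the sum of the induced maps \cite[Section 2]{Qu}.
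\end{enumerate}

Fix integers $m,n\ge1$ with $\alpha^n=\id$, and set $q=1+mn$. Since $\alpha^q=\alpha$, there is a ring endomorphism $\varphi$ of $A$ which fixes $R$ and sends $t$ to $t^q$. For $M$ in $\NIL$, let $M_j$ be the object obtained by letting $r\in R$ act as $\alpha^j(r)$, with the action of $t$ unchanged. Define
$$FM=\varphi^*M,\qquad VM=M\otimes_\varphi A,\qquad TM=M_1\oplus\dots\oplus M_n .$$
Thus the {\it Frobenius} $F$ is restriction of scalars along $\varphi$, and the {\it Verschiebung} $V$ is extension of scalars, with $xa\otimes b=x\otimes\varphi(a)b$.

\begin{lem}\label{relation}
$F$, $V$ and $T$ are exact endofunctors of $\NIL$, the maps they induce on $K$-theory preserve $\ker U_*$, and $FV\cong \mathrm{Id}\oplus T^{\oplus m}$.
\end{lem}

\begin{proof}
The map $\varphi$ is injective, and $A$ is a free left $\varphi(A)$-module on $1,t,\dots,t^{mn}$. So $V$ is exact and $VM=\bigoplus_{j=0}^{mn}M\otimes t^j$, where
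$$(x\otimes t^j)\,r=x\alpha^j(r)\otimes t^j,\qquad (x\otimes t^j)\,\varphi(t)=xt\otimes t^j .$$
These formulas show that $VM$ lies in $\NIL$. Since $M_{j+n}=M_j$, they also give natural isomorphisms
$$FVM\cong M_0\oplus M_1\oplus\dots\oplus M_{mn}\cong M\oplus (TM)^{\oplus m}.$$
Clearly $F$ and $T$ are exact and preserve $\NIL$. Finally, each of $UFM$, $UVM$ and $UTM$ is naturally a direct sum of twists of the $R$-module $UM$. Hence $UF$, $UV$ and $UT$ factor through $U$, and $\ker U_*$ is preserved.
\end{proof}

\section{Non-finiteness of the Nil-groups}\label{nonfinite}

In Sections \ref{nonfinite}--\ref{structure}, $\alpha$ has finite order and $N=NK_i(R,\alpha)$, with $i\in\Z$.

\subsection{Farrell's Lemma modulo $m$}

\begin{lem}\label{key}
Let $m\ge1$, and let $H\le N$ be finitely generated. There are endomorphisms $F,V,T$ of $N$ such that
\begin{enumerate}
\item $FV=1+mT$;
\item $F(H)=0$, and every element of $N$ is killed by a power of $F$.
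\end{enumerate}
\end{lem}

\begin{proof}
Since $\id\otimes\alpha$ again has finite order, (b) lets us assume $i\ge1$. By (a) we identify $N$ with $\ker U_*\subset K_{i-1}(\NIL)$.

Let $\NIL_s\subset\NIL$ be the full subcategory of modules killed by $t^s$. It is an exact category, being closed under extensions among $A/(t^s)$-modules. Each object, morphism and short exact sequence of $\NIL$ lies in some $\NIL_s$. So by (c), each element of $N$ comes from $K_{i-1}(\NIL_s)$ for all large $s$. Choose a positive multiple $n$ of the order of $\alpha$ so large that all of $H$ comes from $K_{i-1}(\NIL_n)$.

Let $F,V,T$ be induced by the functors of Section \ref{functors} for these $m$ and $n$. Lemma \ref{relation} and (c) give (1). For (2), note that $t$ acts on $F^kM$ as $t^{q^k}$ acts on $M$. If $q^k\ge s$, the functor $F^k$ therefore agrees on $\NIL_s$ with $ZU$, where $Z:\mathbf P(R)\to\NIL$ lets $t$ act as zero. Thus $F^kx=Z_*U_*x=0$ for every $x\in N$ that comes from $\NIL_s$. For $x\in H$ we can take $s=n$ and $k=1$.
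\end{proof}

\subsection{Proof of Theorem A}
Suppose that $N$ is finitely generated. For any $m\ge1$, Lemma \ref{key} with $H=N$ gives $0=FV=1+mT$, so $N=mN$. A finitely generated divisible abelian group is trivial. \qed

\section{Shifting a finite subgroup}\label{finite}

\subsection{Coordinates for the shift}
Take $m,F,V$ as in Lemma \ref{key}. The subgroup $N[m]=\{x\in N: mx=0\}$ is preserved by $V$, and $FV$ is the identity on it. Put
$$C=N[m]\cap\ker F,\qquad p_k=(1-VF)F^k:N\to N\quad(k\ge0).$$
For $c\in C$ and $k,l\ge0$ we have
\begin{equation}\label{delta}
p_kV^lc=\begin{cases}c&\text{if }k=l,\\ 0&\text{if }k\ne l.\end{cases}
\end{equation}
Indeed, $F^kV^lc$ equals $0$ if $k>l$, and equals $V^{l-k}c$ if $k\le l$. The map $1-VF$ fixes $c$ and kills $V(N[m])$.

\subsection{Proof of Theorem B}
Apply Lemma \ref{key} to $H$ with $m=|H|$, so that $H\subset C$. By \eqref{delta}, the map
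$$\bigoplus_{l\ge0}H\longrightarrow N,\qquad (h_l)\longmapsto\sum_l V^lh_l$$
is injective. If $\rho:N\to H$ is a retraction, consider the map $x\mapsto(\rho\, p_kx)_{k\ge0}$. It takes values in the direct sum by Lemma \ref{key}(2), and it is a left inverse of our embedding by \eqref{delta}. \qed

\section{Finite exponent and virtually cyclic groups}\label{structure}

\subsection{Proof of Theorem C}
Suppose that $mN=0$, and apply Lemma \ref{key} to the zero subgroup. Now $FV=1$ on $N$, so each $p_k$ takes values in $C$. For $x\in N$, the finite sum
$$\sum_kV^kp_kx=\sum_k\big(V^kF^kx-V^{k+1}F^{k+1}x\big)$$
telescopes to $x$. Together with \eqref{delta}, this shows that $N\cong\bigoplus_\infty C$. So far $R$ is arbitrary.

By Pr\"ufer's theorem \cite[4.3.5]{Ro}, an abelian group of finite exponent is a direct sum of cyclic groups. Decompose $C$ in this way, and let $H$ be the sum of one cyclic group of each of the finitely many orders that occur. If $C$ is countable, then $\bigoplus_\infty C\cong\bigoplus_\infty H$.

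It remains to recall that a countable ring $S$, here $R_\alpha[t]$, has countable $K$-groups. For $i\ge0$, the $Q$-construction on a skeleton of $\mathbf P(S)$ exhibits $K_i(S)$ as a homotopy group of a countable CW-complex. Such groups are countable by simplicial approximation. For $i<0$, use descending induction and Bass's definition of $K_i(S)$ as a quotient of $K_{i+1}(S[y,y^{-1}])$. \qed

\subsection{Proof of Theorem D}
This deduction is the one in \cite{LPW}. If $\Gamma$ is finite, then $Q_i=0$. Otherwise, by \cite{DKR} and \cite{DQR}, there is a finite group $G$ with an automorphism $\beta$ such that $Q_i$ is isomorphic to $NK_i(\Z G,\beta)$ or to $NK_i(\Z G,\beta)\oplus NK_i(\Z G,\beta^{-1})$. For $i=0$ these groups have finite exponent \cite{CP}. Now apply {\bf Theorem C} to each summand. \qed

\begin{rem}
A recent preprint of Chinburg, Pappas and Taylor \cite{CPT} shows that the groups $NK_i(\Z G,\beta)$ have finite exponent in every degree.
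\end{rem}

\section{Concluding remarks}\label{remarks}

\subsection{Finite outer order}
{\bf Theorems A}, {\bf B} and {\bf C} remain true if some positive power of $\alpha$ is merely inner, a case raised in \cite[Remark 2.6]{LPW}. Say $\alpha^d(r)=uru^{-1}$. Each $\alpha^j(u)$ also implements $\alpha^d$, so these units differ by central factors and commute. As $\alpha^d(u)=u$, the product $u\,\alpha(u)\cdots\alpha^{d-1}(u)$ is fixed by $\alpha$, and it implements $\alpha^{d^2}$. So for every multiple $n$ of $d^2$, the automorphism $\alpha^n$ is conjugation by an $\alpha$-fixed unit $w$.

In Section \ref{functors}, take $\varphi(t)=w^{-m}t^q$, and replace the equality $M_{j+n}=M_j$ by the natural isomorphism $x\mapsto xw$. In Lemma \ref{key}, take $n$ to be a large multiple of $d^2$, and note that $\varphi^k(t)$ is a unit times $t^{q^k}$. The proofs are otherwise unchanged.

\subsection{Infinite order}
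Some hypothesis on $\alpha$ is needed. Let $L$ be the union of the fields $\mathbb F_{2^{3^k}}$, and let $\alpha(a)=a^2$. Put $R=L\oplus L\epsilon$, with $\epsilon^2=0$, $\epsilon a=\alpha(a)\epsilon$ and $\alpha(\epsilon)=\epsilon$. We claim that $NK_1(R,\alpha)\cong\Z/2$.

We have $R_\alpha[t]=B\oplus J$, where $B=L_\alpha[t]$ and $J=\bigoplus_{k\ge0} L\epsilon t^k$ has square zero. Hence $GL(R_\alpha[t])=M_\infty(J)\rtimes GL(B)$. Abelianizing and taking the trace gives the standard formula $K_1(R_\alpha[t])=K_1(B)\oplus J/[B,J]$, and similarly for $R$. Also $K_1(B)=K_1(L)$, by the Euclidean algorithm. The group $[B,J]$ is spanned by the elements
$$[a,b\epsilon t^k]=(a-\alpha^{1-k}(a))\,b\epsilon t^k,\qquad [t,b\epsilon t^k]=(\alpha^{-1}(b)-b)\,\epsilon t^{k+1}\qquad(a,b\in L).$$
Since $\alpha$ has infinite order, those of the first kind span $L\epsilon t^k$ for each $k\neq1$, and they vanish for $k=1$. Therefore $NK_1(R,\alpha)\cong L/(1-\alpha)L$. In each finite subfield of $L$, the image of $1-\alpha$ is the kernel of the trace to $\mathbb F_2$. This kernel has index two, and it misses $1$ because the degree is odd. The claim follows.

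\end{document}
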